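\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{question}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Hm}{\mathrm{H}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Broken geodesics and relative leaf-wise intersections\\ in twisted cotangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
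\maketitle

\begin{abstract}
Consider a conormal bundle and a Ma\~n\'e supercritical energy level in a twisted cotangent bundle. By computing their Lagrangian Rabinowitz Floer homology, Merry proved under topological assumptions that every compactly supported Hamiltonian diffeomorphism has a relative leaf-wise intersection point, and that a generic one has infinitely many. We give a short finite dimensional proof of this theorem. It rests on a single linking argument for a function on a sphere bundle over a manifold of broken geodesics, and needs no Floer theory, index theory or Palais--Smale condition. The proof applies to the conormal bundle of any closed connected submanifold of positive codimension.
\end{abstract}

\section{Introduction}

This paper is about Hamiltonian trajectories that leave a Lagrangian submanifold with prescribed energy and are returned to it by a given perturbation. We begin with the Riemannian case. Let $M$ be a closed connected Riemannian manifold of dimension $n\geq2$, and let $S\subset M$ be a closed connected submanifold of dimension $d$. Write
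\[
L:=N^{*}S=\{(q,p)\in T^{*}M\mid q\in S,\ p|_{T_{q}S}=0\}.
\]
Let $\Sigma=U^{*}M$ be the unit cotangent bundle, let $\phi^{t}:\Sigma\to\Sigma$ be the geodesic flow, and put $K:=\Sigma\cap L$. Let $\psi$ be a Hamiltonian diffeomorphism of $T^{*}M$; these are always understood to be generated by compactly supported Hamiltonians. Adapting a notion of Moser \cite{Mos78}, Merry \cite{Mer14} calls $x\in K$ a \emph{relative leaf-wise intersection point} of $\psi$ if
\[
\psi(\phi^{\tau}(x))\in L
\]
for some $\tau\in\R$. We call such a $\tau$ a \emph{time} of $x$. If such a point exists then $\psi$ does not displace $\Sigma$ from $L$.

\begin{question}\label{q}
Does every $\psi$ have a relative leaf-wise intersection point? When are there infinitely many?
\end{question}

The answer involves the space $P(M,S)$ of smooth paths in $M$ with both ends on $S$. A \emph{chord} is a pair $(x,t)\in K\times(\R\setminus\{0\})$ with $\phi^{t}(x)\in L$. The pair $(\Sigma,L)$ is \emph{non-degenerate} if the map $(x,t)\mapsto\phi^{t}(x)$ is transverse to $L$ at every chord. This says that the chords are non-degenerate critical points of the Rabinowitz action functional (see also Remark \ref{rem:nondeg}).

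\begin{thm}\label{thm:simple}
Suppose $d<n$ and $\Sigma=U^{*}M$. Then every $\psi$ has a relative leaf-wise intersection point. If $\dim\Hm_{*}(P(M,S);\mathbb{Z}_{2})=\infty$ and $(\Sigma,L)$ is non-degenerate, then a generic $\psi$ has infinitely many.
\end{thm}

With further assumptions on $S$, recalled in Remark \ref{rem:compare}, this is \cite[Theorem 1.8]{Mer14}. Its periodic counterpart is due to Albers and Frauenfelder \cite{AF08}.

\subsection{The twisted setting}

Now let $\sigma$ be a closed 2-form on $M$, and give $T^{*}M$ the symplectic form $\omega:=d\lambda_{\mathrm{can}}+\pi^{*}\sigma$, where $\lambda_{\mathrm{can}}=p\,dq$ and $\pi$ is the projection to $M$. A tilde denotes the lift to the universal cover $\widetilde{M}$. In particular $\widetilde{S}$ is the full preimage of $S$. A Hamiltonian is \emph{Tonelli} if it is fibrewise superlinear and has positive definite fibrewise Hessian.

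\begin{defn}
Let $\Sigma\subset T^{*}M$ be a hypersurface whose intersection $K$ with $L=N^{*}S$ is transverse and non-empty. We say $(\Sigma,S)$ is a \emph{Ma\~n\'e supercritical pair} if $\Sigma=E^{-1}(0)$ for a Tonelli Hamiltonian $E$, and there are a 1-form $\varphi$ on $\widetilde{M}$ and a bounded function $s$ on $\widetilde{S}$ with
\begin{equation}\label{eq:super}
d\varphi=\widetilde{\sigma},\qquad\varphi|_{\widetilde{S}}=ds,\qquad\sup_{q\in\widetilde{M}}\widetilde{E}(q,-\varphi_{q})<0.
\end{equation}
\end{defn}

This is the condition $c(E,\sigma,S)<0$ of \cite[Section 3.1]{Mer14} written out. It forces $\sigma|_{S}=0$, and it forces $\varphi$ to be bounded. The definitions above carry over, with $\phi^{t}$ the Hamiltonian flow of $E$ on $\Sigma$. Theorem \ref{thm:simple} is the case $\sigma=0$, $\varphi=0$, $E=\frac{1}{2}(|p|^{2}-1)$ of the following result.

\begin{thm}\label{thm:main}
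Let $M$ be a closed connected manifold of dimension $n\geq2$, let $S$ be a closed connected submanifold of dimension $d<n$, and let $(\Sigma,S)$ be a Ma\~n\'e supercritical pair in $(T^{*}M,\omega)$.
\begin{enumerate}
\item Every Hamiltonian diffeomorphism $\psi$ has a relative leaf-wise intersection point. In particular, $\Sigma$ cannot be displaced from $N^{*}S$.
\item If $\dim\Hm_{*}(P(M,S);\mathbb{Z}_{2})=\infty$, then for every $\psi$ the set of times of relative leaf-wise intersection points is unbounded above.
\item If in addition $(\Sigma,N^{*}S)$ is non-degenerate, then a generic $\psi$ has infinitely many relative leaf-wise intersection points.
\end{enumerate}
\end{thm}

Here \emph{generic} means that the conclusion holds for the time-one maps of a countable intersection of open dense sets of Hamiltonians in $C_{0}^{\infty}([0,1]\times T^{*}M)$. One may equally use the Fr\'echet space of Hamiltonians supported in any fixed compact neighborhood of $\Sigma$.

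\begin{rem}\label{rem:compare}
Statements (1) and (3) contain Merry's main theorem \cite[Theorem 1.13]{Mer14}. There $M$ is orientable, and either $d<n/2$, or $d=n/2$ and $n\geq4$, or $\pi_{1}(S)\backslash\pi_{1}(M)/\pi_{1}(S)$ is non-trivial. Each alternative implies $d<n$. We also do not need $S$ to be $\pi_{1}$-injective. Our proof bypasses the Floer homology groups of \cite{Mer14} and does not compute them. We do not discuss the separate criterion for chords in general symplectic manifolds, \cite[Theorem 1.11]{Mer14}.
\end{rem}

Merry's proof builds a Lagrangian version of the Rabinowitz Floer homology of \cite{CF09,CFP10}. Following Abbondandolo and Schwarz \cite{AS09}, it then compares this with the Morse complex of a free time action functional. For $\sigma=0$ there is a second Floer-theoretic route, through the relation with wrapped Floer homology \cite{CO18,GGV22} and the computation in \cite{APS08}. The unperturbed problem of finding chords has been studied variationally by Asselle \cite{Ass15}, and for arbitrary Reeb flows on cosphere bundles by Bro\'ci\'c, Cant and Shelukhin \cite{BCS24}. We know of no earlier proof of Merry's theorem that avoids Floer theory.

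\subsection{The method of proof}

We replace paths in $T^{*}M$ by broken geodesics $q$ in $M$ carrying a covector $p_{i}$ at each vertex, and we restrict the discretized action to the set $Y$ on which the mean energy vanishes. The main point is to arrange that this constraint is convex and proper in \emph{all} the $p_{i}$, including those used to describe $\psi$. Then $Y$ is a sphere bundle over the manifold $B$ of broken geodesics.

Supercriticality shows that in a bounded action window the fibrewise critical points lie over a compact part of $B$. Elsewhere we can increase the action by moving inside the compact fibres, so the deformation argument is elementary. It produces a critical point whenever a cycle in $B$ cannot be pushed off a closed set over which $Y$ has a section with action bounded below. For statement (1) the cycle consists of the constant paths, and the closed set consists of the paths with a given initial point. For statement (2) the closed set consists of the long paths. Letting the mesh tend to zero gives true trajectories. Statement (3) then follows from Sard's theorem.

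Several ingredients are borrowed. Finite dimensional approximation of the fixed energy problem goes back to Rabinowitz \cite{Rab78}, and the action restricted to loops of mean energy zero has been studied recently in \cite{Fra22,Kon25}. Linking in a bundle over a loop space was used by Hofer and Viterbo \cite{HV88}. Broken geodesic methods were brought into symplectic topology by Chaperon \cite{Cha84} and Laudenbach and Sikorav \cite{LS85}. Running the two Hamiltonians on consecutive time intervals is the idea of Albers and Frauenfelder \cite{AF10}. The convexity inequality \eqref{eq:convex} is a discrete form of the one that makes supercritical levels virtually contact in \cite{CFP10,Mer14}. The dimension count in Section \ref{sub:generic} is the one indicated in \cite[Section 2.4]{Mer14}, after \cite{AF08}.

\section{Preliminaries}

We use the following conventions.
\begin{itemize}
\item We fix a Riemannian metric on $M$ and use it to identify $T^{*}M$ with $TM$. We write $\partial_{p}$ and $\partial_{q}$ for the vertical and horizontal derivatives given by the Levi-Civita connection. Distances in $T^{*}M$ refer to the Sasaki metric.
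\item The vector field $X_{W}$ of a Hamiltonian $W$ satisfies $i_{X_{W}}\omega=-dW$. Its trajectories therefore solve
\begin{equation}\label{eq:ham}
\dot{q}=\partial_{p}W,\qquad\nabla_{t}p=-\partial_{q}W-\sigma(\dot{q},\cdot).
\end{equation}
\item Until Section \ref{sub:generic} we fix $\psi$, together with a compactly supported Hamiltonian $F_{t}$ that generates it over the time interval $[1,2]$. We put $F_{t}:=0$ for $t\in[0,1)$.
\item The letter $C$ denotes positive constants, which may change from line to line. They depend only on the fixed data, and never on the number $N$ introduced below.
\item Homology and cohomology have $\mathbb{Z}_{2}$ coefficients.
\end{itemize}

\subsection{The choice of Hamiltonians}

Let $\theta_{q}$ be the minimum point of $E$ on $T_{q}^{*}M$. Then $\theta$ is a smooth 1-form, and $E(q,\theta_{q})<0$ by \eqref{eq:super}. Let $r:T^{*}M\to[0,\infty)$ be the function that equals $1$ on $\Sigma$ and is positively homogeneous of degree one in $p-\theta_{q}$. It is fibrewise convex, and smooth away from the graph of $\theta$.

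Choose $R>1$ such that every $F_{t}$ is supported in $\{r<R\}$. Choose a smooth convex function $\chi:\R\to[0,\infty)$ that vanishes exactly on $(-\infty,\frac{1}{2}]$, is affine near $+\infty$, and has $\chi(1)=1$. Set
\[
H:=\chi(r)-1,\qquad G:=\chi\Bigl(\frac{r}{2R}\Bigr),\qquad
H_{t}:=\begin{cases}H,&0\leq t<1,\\ G,&1\leq t\leq2.\end{cases}
\]
The functions $H$ and $G$ are smooth and fibrewise convex, and by homogeneity
\begin{equation}\label{eq:growth}
H_{t}\geq|p|/C-C,\qquad|\partial_{p}H_{t}|\leq C,\qquad|\partial_{q}H_{t}|\leq C(1+|p|).
\end{equation}
Moreover $\{H<0\}=\{E<0\}$, and $\Sigma$ is the regular level $H^{-1}(0)$. Thus on the compact set $\Sigma$ the fields $X_{H}$ and $X_{E}$ differ by a positive factor. This does not affect Theorem \ref{thm:main}, so from now on $\phi^{t}$ is the flow of $H$.

The function $G$ is there to make the constraint proper. The next lemma shows that it creates no unwanted solutions. Put $W_{t}^{\tau}:=\tau H_{t}+F_{t}$.

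\begin{lem}\label{lem:orbit}
Let $x:[0,2]\to T^{*}M$ be a trajectory of $W_{t}^{\tau}$ with $x(0),x(2)\in L$ and $\int_{0}^{2}H_{t}(x(t))\,dt=0$. Then $x(0)$ is a relative leaf-wise intersection point of $\psi$ with time $\tau$.
\end{lem}

\begin{proof}
The function $H$ is constant along $x|_{[0,1]}$, and this constant is at most $0$ because $G\geq0$. Hence $r(x(1))\leq1$. The trajectory of $F_{t}$ starting at $x(1)$ stays in the open set $\{r<R\}$, on which $G$ vanishes. By uniqueness it equals $x|_{[1,2]}$. So $x(2)=\psi(\phi^{\tau}(x(0)))$, and the integral condition reduces to $H(x(0))=0$.
\end{proof}

\subsection{The discrete action functional}

Project the graph of $-\varphi$ to $T^{*}M$ and let $\Gamma$ be the closure of the image. By \eqref{eq:super}, $\Gamma$ is a compact subset of $\{H<0\}$. Fix $\delta>0$, less than half the injectivity radius of $M$, such that
\begin{equation}\label{eq:delta}
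H\leq-\delta\quad\text{at all points within distance }2\delta\text{ of }\Gamma.
\end{equation}
Given $N\in\mathbb{N}$, put $h:=1/N$ and consider the manifold
\[
B=B_{N}:=\{q=(q_{0},\dots,q_{2N})\in S\times M^{2N-1}\times S\mid\operatorname{dist}(q_{i},q_{i+1})<\delta\text{ for all }i\}.
\]
Here and below $i$ runs from $0$ to $2N-1$. We identify $q\in B$ with the broken geodesic $q:[0,2]\to M$ that passes through $q_{j}$ at time $jh$. Let $\cV\to B$ be the Euclidean vector bundle with fibre $\bigoplus_{i}T_{q_{i}}^{*}M$. It has a smooth section
\[
u=(u_{i}),\qquad u_{i}:=\exp_{q_{i}}^{-1}(q_{i+1}).
\]
The following lemma is the only place where we work on the universal cover.

\begin{lem}\label{lem:center}
There are a smooth function $\Omega:B\to\R$ and a smooth section $c=(c_{i})$ of $\cV$ with the following properties.
\begin{enumerate}
\item If a curve in $B$ through $q$ has variation field $J$, then the derivative of $\Omega$ along it is $\int_{0}^{2}\sigma(J,\dot{q})\,dt$.
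\item $H(q_{i},c_{i}+w_{i})\leq-\delta$ whenever $|w_{i}|\leq\delta$. In particular $|c_{i}|\leq C$.
\item $|\Omega+\ip{c}{u}|\leq1+2\sup|s|$.
\end{enumerate}
\end{lem}

\begin{proof}
For a lift $\widetilde{q}$ of $q$ to $\widetilde{M}$, set
\[
I(\widetilde{q}):=\int_{\widetilde{q}}\varphi+s(\widetilde{q}(0))-s(\widetilde{q}(2)).
\]
Let $\Omega(q)$ be the supremum of $I(\widetilde{q})$ over all lifts. It is finite since $\varphi$ and $s$ are bounded. Over a small ball in $B$, each lift of the center extends to a smooth family of lifts. By Stokes' theorem and \eqref{eq:super}, the derivative of $I$ in any such family is $\int_{0}^{2}\sigma(J,\dot{q})\,dt$. The resulting functions on the ball therefore differ from one another, and hence from $\Omega$, by constants. This proves that $\Omega$ is smooth and satisfies (1).

Over the ball, choose a family of lifts with $|\Omega-I|\leq1$. Transport the values of $-\varphi$ along the $i$th segment of $\widetilde{q}$ back to its initial point by parallel translation, and let $c_{i}$ be their average. Since the velocity of a geodesic is parallel, $\ip{c}{u}=-\int_{\widetilde{q}}\varphi$, which gives (3). If $|w_{i}|\leq\delta$ then $c_{i}+w_{i}$ is an average of covectors within distance $2\delta$ of $\Gamma$, so (2) follows from \eqref{eq:delta} and convexity. Finally, (2) and (3) are convex conditions on $c$, so a partition of unity on $B$ yields a global section.
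\end{proof}

\begin{defn}
Define functions on $\cV$ by
\[
\cH(q,p):=h\sum_{i}H_{ih}(q_{i},p_{i}),\qquad
\A(q,p):=\ip{p}{u}+\Omega(q)-h\sum_{i}F_{ih}(q_{i},p_{i}).
\]
Let $Y=Y_{N}:=\cH^{-1}(0)$, with projection $\pr:Y\to B$. The \emph{discrete action functional} is $\A|_{Y}$.
\end{defn}

By \eqref{eq:growth} and Lemma \ref{lem:center}, on $Y$ we have
\begin{equation}\label{eq:basic}
h\sum_{i}|p_{i}|\leq C,\qquad|\A-\ip{p-c}{u}|\leq C.
\end{equation}
Suppose $|w_{i}|\leq\delta$ for all $i$. Since $G$ vanishes on $\{H\leq0\}$, Lemma \ref{lem:center} gives $\cH(q,c+w)\leq-\delta$. As $\cH$ is fibrewise convex, it follows that
\begin{equation}\label{eq:convex}
\ip{\partial_{p}\cH(q,p)}{p-c-w}\geq\delta\qquad\text{for }(q,p)\in Y.
\end{equation}
Hence $Y$ is a smooth hypersurface and $\pr$ is a proper submersion. Moreover each ray from $c+w$ in a fibre of $\cV$ meets $Y$ exactly once, and transversely. The point of intersection thus depends continuously on $q$, on $w$ and on the direction of the ray. This is how we will construct sections of $Y$.

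\subsection{Compactness}

Call $(q,p)\in Y$ \emph{fibrewise critical} if it is a critical point of $\A$ on $\pr^{-1}(q)$. This means that for a unique \emph{multiplier} $\tau\in\R$ we have $\partial_{p}\A=\tau\partial_{p}\cH$, that is,
\begin{equation}\label{eq:first}
u_{i}=h\,\partial_{p}W_{ih}^{\tau}(q_{i},p_{i})\qquad\text{for all }i.
\end{equation}

\begin{lem}\label{lem:mult}
At a fibrewise critical point, $|\A-m\tau|\leq C$ for some $m\in[\delta,C]$. Consequently
\[
|\tau|\leq C(1+|\A|),\qquad|u_{i}|\leq Ch(1+|\A|).
\]
\end{lem}

\begin{proof}
Put $m:=\ip{\partial_{p}\cH}{p-c}$. Then $m\geq\delta$ by \eqref{eq:convex}, and $m\leq C$ by \eqref{eq:growth} and \eqref{eq:basic}. By \eqref{eq:first},
\[
\ip{p-c}{u}=m\tau+h\sum_{i}\ip{\partial_{p}F_{ih}(q_{i},p_{i})}{p_{i}-c_{i}}.
\]
The last term is bounded because $F$ has compact support. Now \eqref{eq:basic} gives the first claim, and with it the bound on $\tau$. The bound on $u_{i}$ follows from \eqref{eq:first} and \eqref{eq:growth}.
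\end{proof}

Next we check that the critical point equations form a convergent difference scheme for \eqref{eq:ham}.

\begin{lem}\label{lem:limit}
Suppose that for all large $N$ the function $\A|_{Y_{N}}$ has a critical point with value in a fixed interval $[a,b]$. Then the multipliers $\tau_{N}$ are bounded, and each of their accumulation points is a time of a relative leaf-wise intersection point of $\psi$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:mult}, $\tau_{N}=O(1)$ and $u_{i}=O(h)$, uniformly in $i$ and $N$. Pass to a subsequence with $\tau_{N}\to\tau$, and abbreviate $W=W^{\tau_{N}}$. The given point $(q,p)$ is a critical point of $\A-\tau_{N}\cH$ on $\cV$. We compare vectors at adjacent vertices by parallel translation, and we let $p_{2N}$ be the translate of $p_{2N-1}$.

Move a vertex $q_{j}$, $0<j<2N$, with unit velocity $\xi$, keeping $p_{j}$ parallel. On each of the two adjacent segments, parametrized by $[0,1]$, the variation field is a Jacobi field. In a parallel frame it is therefore affine up to an error that is $O(h^{2})$ in $C^{1}$. So the covariant derivatives of $u_{j-1}$ and $u_{j}$ are $\xi+O(h^{2})$ and $-\xi+O(h^{2})$, and the derivative of $\Omega$ is $\frac{1}{2}\sigma(\xi,u_{j-1}+u_{j})+O(h^{2})$. Criticality gives
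\begin{equation}\label{eq:second}
p_{j}-p_{j-1}=-h\,\partial_{q}W_{jh}(q_{j},p_{j})-\tfrac{1}{2}\sigma(u_{j-1}+u_{j},\cdot)+O\bigl(h^{2}(1+|p_{j-1}|+|p_{j}|)\bigr).
\end{equation}
By \eqref{eq:growth} the right-hand side is $O(h(1+|p_{j-1}|+|p_{j}|))$. The first inequality in \eqref{eq:basic} now bounds both $\sum_{j}|p_{j}-p_{j-1}|$ and $\min_{j}|p_{j}|$. Hence all the $p_{j}$ are $O(1)$, and $p_{j}-p_{j-1}=O(h)$. Moving $q_{0}$ or $q_{2N}$ along $S$ gives in the same way
\begin{equation}\label{eq:ends}
p_{0}|_{TS}=O(h),\qquad p_{2N}|_{TS}=O(h).
\end{equation}

Interpolate the $p_{j}$ linearly in parallel frames along $q$. This yields uniformly Lipschitz paths $x_{N}:[0,2]\to T^{*}M$ in a fixed compact set. Comparing \eqref{eq:first} and \eqref{eq:second} with \eqref{eq:ham}, we see that
\[
\dot{x}_{N}=X_{W_{t}}(x_{N})+O(h)
\]
almost everywhere outside $[1-h,1]\cup[2-h,2]$. By the Arzel\`a--Ascoli theorem a subsequence converges uniformly to a path $x$. Passing to the limit in the integrated equation shows that $x$ is a trajectory of $W_{t}^{\tau}$. Its ends lie on $L$ by \eqref{eq:ends}, and the Riemann sums $\cH(q,p)=0$ converge to $\int_{0}^{2}H_{t}(x)\,dt$. Now apply Lemma \ref{lem:orbit}.
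\end{proof}

\section{Finding relative leaf-wise intersection points on twisted cotangent bundles}

\subsection{The linking argument}

We say that a class in $\Hm_{*}(B)$ is \emph{carried} by a subset $U\subset B$ if it lies in the image of $\Hm_{*}(U)$.

\begin{prop}\label{prop:link}
Given $a<b$, the following holds for all sufficiently large $N$. Let $Z\subset B$ be compact, let $D\subset B$ be closed, and assume:
\begin{enumerate}
\item some class $\zeta\in\Hm_{*}(B)$ is carried by $Z$ but not by $B\setminus D$;
\item $\A<b$ on $\pr^{-1}(Z)$;
\item there is a continuous section $y:D\to Y$ of $\pr$ with $\A\circ y\geq a$.
\end{enumerate}
Then $\A|_{Y}$ has a critical value in $[a,b]$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:mult}, for large $N$ every fibrewise critical point with action in $[a,b]$ lies over the compact set $Q:=\{q\in B\mid\max_{i}|u_{i}|\leq\delta/2\}$. Choose a smooth compactly supported function $\beta:B\to[0,1]$ equal to $1$ on $Q\cup Z$. Pick a Riemannian metric on $Y$ and set
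\[
V:=\nabla^{\mathsf{v}}\A+(\beta\circ\pr)\nabla\A,
\]
where $\nabla^{\mathsf{v}}$ is the gradient along the fibres of $\pr$. Outside the compact set $Y':=\pr^{-1}(\supp\beta)$, the field $V$ is tangent to the fibres, which are compact. So $V$ has a complete flow $\Phi^{t}$, and this flow preserves $Y'$.

Suppose that $[a,b]$ contains no critical value. Then the non-negative function
\[
d\A(V)=|\nabla^{\mathsf{v}}\A|^{2}+(\beta\circ\pr)|\nabla\A|^{2}
\]
is positive on the compact set $Y'\cap\{a\leq\A\leq b\}$. Hence for some $T>0$ the map $\Phi^{T}$ sends $Y'\cap\{\A\geq a\}$ into $\{\A\geq b\}$. Consider the homotopy
\[
f_{t}:=\pr\circ\Phi^{t}\circ y:D\to B,\qquad0\leq t\leq T.
\]
It starts at the inclusion and is stationary outside $\supp\beta$, so it is proper. By (2) and (3), the closed set $f_{T}(D)$ is disjoint from $Z$.

This contradicts (1), by Poincar\'e duality. Indeed, let $\Hm_{c}^{*}$ denote Alexander--Spanier cohomology with compact supports \cite[Chapter 6]{Spa66}, and let $\eta\in\Hm_{c}^{*}(B)$ be dual to $\zeta$. For any closed set $D'\subset B$ the sequence
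\[
\Hm_{c}^{*}(B\setminus D')\to\Hm_{c}^{*}(B)\to\Hm_{c}^{*}(D')
\]
is exact, and duality identifies its first map with $\Hm_{*}(B\setminus D')\to\Hm_{*}(B)$. So $\zeta$ is carried by $B\setminus D'$ if and only if $\eta|_{D'}=0$. Taking $D'=f_{T}(D)$ gives $f_{T}^{*}\eta=0$. Then $\eta|_{D}=f_{0}^{*}\eta=0$, and so $\zeta$ is carried by $B\setminus D$.
\end{proof}

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Fix $\star\in S$. Let $Z\cong S$ be the set of constant paths, let $\zeta$ be its fundamental class, and let $D:=\{q\in B\mid q_{0}=\star\}$. The map $q\mapsto q_{0}$ sends $\zeta$ to $[S]\neq0$, and sends $B\setminus D$ into $S\setminus\{\star\}$. Since $\Hm_{d}(S\setminus\{\star\})=0$, the class $\zeta$ is not carried by $B\setminus D$. Over $Z$ we have $u=0$, so there $\A\leq C$ by \eqref{eq:basic}.

Because $d<n$, there is a vector $\nu\in T_{\star}M$ with $|\nu|\leq h$ and $\exp_{\star}\nu\notin S$. For $q\in D$ put
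\[
v:=(u_{0}-\nu,u_{1},\dots,u_{2N-1}).
\]
This is never zero, since $v=0$ would give $q_{2N}=q_{1}=\exp_{\star}\nu\notin S$. Let $y(q)=(q,p)$, where $p=c+tv$ with $t>0$ is the point at which the ray from $c$ in direction $v$ meets $Y$. By \eqref{eq:basic},
\[
\ip{p-c}{u}=t|v|^{2}+\ip{p_{0}-c_{0}}{\nu}\geq-h|p_{0}-c_{0}|\geq-C,
\]
and hence $\A\circ y\geq-C$. Thus Proposition \ref{prop:link} applies with an interval $[a,b]$ that is independent of $N$, and Lemma \ref{lem:limit} completes the proof.
\end{proof}

\subsection{Arbitrarily large times}

We first recall the usual approximation of the path space by broken geodesics (compare \cite[\S\S16--17]{Mil63}). Let $P$ be the space of continuous paths $[0,2]\to M$ with ends on $S$, and let $\iota:B\to P$ be the inclusion. Let $P_{\Lambda}\subset P$ consist of the $\Lambda$-Lipschitz paths, and let $I_{\Lambda}$ be the image of $\Hm_{*}(P_{\Lambda})$ in $\Hm_{*}(P)$. By smoothing, $\Hm_{*}(P)\cong\Hm_{*}(P(M,S))$, and this space is the union of the $I_{\Lambda}$.

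If $\Lambda h<\delta$, evaluation at the times $jh$ defines a map $e$ from $P_{\Lambda}$ to the compact set
\[
Z_{\Lambda}:=\{q\in B\mid\max_{i}|u_{i}|\leq\Lambda h\}.
\]
Joining corresponding points by shortest geodesics shows that $\iota\circ e$ is homotopic to the inclusion of $P_{\Lambda}$. The homology of a compact subset of a manifold has finite dimensional image in the homology of the manifold. Therefore each $I_{\Lambda}$ is finite dimensional.

Let $\ell(q):=\sum_{i}|u_{i}|$ be the length of $q\in B$. The homeomorphism
\[
\kappa_{q}(t):=\frac{2}{2+\ell(q)}\bigl(t+\operatorname{length}(q|_{[0,t]})\bigr)
\]
of $[0,2]$ depends continuously on $q$, and $q\circ\kappa_{q}^{-1}$ is $(1+\ell(q))$-Lipschitz. Interpolating linearly between $\kappa_{q}^{-1}$ and the identity, we obtain for every $N$ and every $\varrho>0$
\begin{equation}\label{eq:short}
\iota_{*}\Hm_{*}(\{\ell<\varrho\})\subset I_{1+\varrho}.
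\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Fix $\varrho>0$. Since $\Hm_{*}(P)$ is infinite dimensional, there are $\Lambda$ and a class $\alpha\in\Hm_{*}(P_{\Lambda})$ whose image in $\Hm_{*}(P)$ is not in $I_{1+\varrho}$. For large $N$ take
\[
Z:=Z_{\Lambda},\qquad\zeta:=e_{*}\alpha,\qquad D:=\{\ell\geq\varrho\}.
\]
By \eqref{eq:short}, $\zeta$ is not carried by $B\setminus D$. By \eqref{eq:basic}, $\A\leq C(1+\Lambda)$ over $Z$.

On $D$ we have $u\neq0$. Put $w_{i}:=\delta u_{i}/(|u_{i}|+h)$. Let $y(q)=(q,p)$, where $p=c+w+tu$ with $t>0$ is the point at which the ray from $c+w$ in direction $u$ meets $Y$. Then
\[
\ip{p-c}{u}\geq\ip{w}{u}\geq\delta\sum_{i}(|u_{i}|-h)\geq\delta(\varrho-2),
\]
and hence $\A\circ y\geq\delta\varrho-C$. Thus Proposition \ref{prop:link} applies with $a=\delta\varrho-C$ and some $b$ independent of $N$. If $\varrho$ is large, Lemma \ref{lem:mult} shows that the multipliers of the resulting critical points are at least $\varrho/C$, where $C$ does not depend on $\varrho$. By Lemma \ref{lem:limit} there is a relative leaf-wise intersection point with time at least $\varrho/C$.
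\end{proof}

\subsection{Generic Hamiltonian diffeomorphisms}\label{sub:generic}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
By statement (2), it suffices to show that for generic $\psi$ each relative leaf-wise intersection point has only one time.

Non-degenerate chords are isolated, so the set $K_{\mathrm{per}}$ of points of $K$ that are periodic under $\phi^{t}$ is countable. Give it the discrete topology, and consider the manifolds and maps
\begin{align*}
O_{1}&:=K_{\mathrm{per}}\times\R,&g_{1}(x,t)&:=\phi^{t}(x),\\
O_{2}&:=\{(x,t,t')\in K\times\R^{2}\mid\phi^{t}(x)\neq\phi^{t'}(x)\},&g_{2}(x,t,t')&:=(\phi^{t}(x),\phi^{t'}(x)).
\end{align*}
Their dimensions are $1$ and $n+1$, so $\dim O_{k}<kn$ because $n\geq2$. Let diffeomorphisms of $T^{*}M$ act diagonally on $(T^{*}M)^{k}$. If some point has two different times, then $\psi(g_{k}(O_{k}))$ meets $L^{k}$ for $k=1$ or $k=2$. Each $O_{k}$ is a countable union of compact sets. It is therefore enough to prove, for compact $Q\subset O_{k}$, that the condition
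\begin{equation}\label{eq:miss}
\psi(g_{k}(Q))\cap L^{k}=\emptyset
\end{equation}
is open and dense. It is open because $L$ is closed.

For density, embed $T^{*}M$ in a Euclidean space. Let $\cF$ be the finite dimensional space of polynomials of degree at most three, multiplied by a fixed cutoff function that equals $1$ near $\Sigma$ and is supported in a small neighborhood of $\Sigma$. The differentials of $f\in\cF$ at two distinct points of $\Sigma$ can be prescribed arbitrarily. So, writing $\phi_{f}^{1}$ for the time-one map of $f$, the map
\[
\cF\times O_{k}\to(T^{*}M)^{k},\qquad(f,z)\mapsto\psi\circ\phi_{f}^{1}(g_{k}(z))
\]
is a submersion on a product neighborhood of $\{0\}\times Q$. The preimage of $L^{k}$ in this neighborhood is a manifold of dimension
\[
\dim\cF+\dim O_{k}-kn<\dim\cF,
\]
so its projection to $\cF$ has measure zero. Hence $\psi\circ\phi_{f}^{1}$ satisfies \eqref{eq:miss} for almost every small $f$. Finally, if $F_{t}$, $t\in[0,1]$, generates an isotopy $\psi_{t}$ ending at $\psi$, then $\psi\circ\phi_{f}^{1}$ is generated by $F_{t}+f\circ\psi_{t}^{-1}$, which tends to $F_{t}$ as $f\to0$.
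\end{proof}

\begin{rem}\label{rem:nondeg}
Non-degeneracy was used only to make $K_{\mathrm{per}}$ countable. In \cite[Section 2.1]{Mer14} it is applied as invertibility of the Hessian, which is our definition. It is first phrased there as transversality of $\phi_{H}^{t}(L)$ and $L$ at the end of each chord, for any Hamiltonian $H$ defining $\Sigma$. That phrasing also gives countability directly.

Indeed, suppose $K_{\mathrm{per}}$ is uncountable. Then some pair $(x,T)$, consisting of a point of $K_{\mathrm{per}}$ and its least period, is a limit of other such pairs. Hence $D\phi_{H}^{T}v+aX_{H}(x)=v$ for some $a\in\R$ and some non-zero $v\in T_{x}K$. As $\Sigma\pitchfork L$ we have $X_{H}(x)\notin T_{x}L$, so $v$ is not tangent to the orbit. We can thus choose a positive function $f$, equal to $1$ on the orbit and outside a compact set, with $\int_{0}^{T}df(D\phi_{H}^{t}v)\,dt=a$. Then $D\phi_{fH}^{T}v=v$, and transversality fails for $fH$.
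\end{rem}

\begin{thebibliography}{GGV22}

\bibitem[AF08]{AF08}
P.~Albers and U.~Frauenfelder, \emph{Infinitely many leaf-wise intersections on cotangent bundles}, arXiv:0812.4426.

\bibitem[AF10]{AF10}
P.~Albers and U.~Frauenfelder, \emph{Leaf-wise intersections and Rabinowitz Floer homology}, J. Topol. Anal. \textbf{2} (2010), 77--98.

\bibitem[APS08]{APS08}
A.~Abbondandolo, A.~Portaluri, and M.~Schwarz, \emph{The homology of path spaces and Floer homology with conormal boundary conditions}, J. Fixed Point Theory Appl. \textbf{4} (2008), 263--293.

\bibitem[AS09]{AS09}
A.~Abbondandolo and M.~Schwarz, \emph{Estimates and computations in Rabinowitz--Floer homology}, J. Topol. Anal. \textbf{1} (2009), 307--405.

\bibitem[Ass15]{Ass15}
L.~Asselle, \emph{On the existence of Euler--Lagrange orbits satisfying the conormal boundary conditions}, arXiv:1507.05883.

\bibitem[BCS24]{BCS24}
F.~Bro\'ci\'c, D.~Cant, and E.~Shelukhin, \emph{The chord conjecture for conormal bundles}, arXiv:2401.08842.

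\bibitem[CF09]{CF09}
K.~Cieliebak and U.~Frauenfelder, \emph{A Floer homology for exact contact embeddings}, Pacific J. Math. \textbf{239} (2009), 251--316.

\bibitem[CFP10]{CFP10}
K.~Cieliebak, U.~Frauenfelder, and G.~P. Paternain, \emph{Symplectic topology of Ma\~n\'e's critical values}, Geom. Topol. \textbf{14} (2010), 1765--1870.

\bibitem[Cha84]{Cha84}
M.~Chaperon, \emph{Une id\'ee du type ``g\'eod\'esiques bris\'ees'' pour les syst\`emes hamiltoniens}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{298} (1984), 293--296.

\bibitem[CO18]{CO18}
K.~Cieliebak and A.~Oancea, \emph{Symplectic homology and the Eilenberg--Steenrod axioms}, Algebr. Geom. Topol. \textbf{18} (2018), 1953--2130.

\bibitem[Fra22]{Fra22}
U.~Frauenfelder, \emph{The gradient flow equation of Rabinowitz action functional in a symplectization}, arXiv:2202.00281.

\bibitem[GGV22]{GGV22}
S.~Ganatra, Y.~Gao, and S.~Venkatesh, \emph{Rabinowitz Fukaya categories and the categorical formal punctured neighborhood of infinity}, arXiv:2212.14863.

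\bibitem[HV88]{HV88}
H.~Hofer and C.~Viterbo, \emph{The Weinstein conjecture in cotangent bundles and related results}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{15} (1988), 411--445.

\bibitem[Kon25]{Kon25}
E.~Konrad, \emph{The constrained symplectic area functional and its Floer homology}, arXiv:2507.06084.

\bibitem[LS85]{LS85}
F.~Laudenbach and J.-C. Sikorav, \emph{Persistance d'intersection avec la section nulle au cours d'une isotopie hamiltonienne dans un fibr\'e cotangent}, Invent. Math. \textbf{82} (1985), 349--357.

\bibitem[Mer14]{Mer14}
W.~J. Merry, \emph{Lagrangian Rabinowitz Floer homology and twisted cotangent bundles}, Geom. Dedicata \textbf{171} (2014), 345--386. Numbering refers to arXiv:1010.4190.

\bibitem[Mil63]{Mil63}
J.~Milnor, \emph{Morse theory}, Ann. of Math. Studies, vol.~51, Princeton University Press, 1963.

\bibitem[Mos78]{Mos78}
J.~Moser, \emph{A fixed point theorem in symplectic geometry}, Acta Math. \textbf{141} (1978), 17--34.

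\bibitem[Rab78]{Rab78}
P.~H. Rabinowitz, \emph{Periodic solutions of Hamiltonian systems}, Comm. Pure Appl. Math. \textbf{31} (1978), 157--184.

\bibitem[Spa66]{Spa66}
E.~H. Spanier, \emph{Algebraic topology}, McGraw-Hill, 1966.

\end{thebibliography}

\end{document}
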